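\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title{On rewritable groups and product-one free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is $n$-rewritable if any $n$ of its elements can be multiplied in two different orders with the same result. It is $n$-permutational if one of the two orders can always be prescribed. By a theorem of Elashiry and Passman, an $n$-rewritable group has a subgroup whose index and commutator subgroup are bounded in terms of $n$, and it is $m$-permutational for some $m$ depending only on $n$. We identify the optimal bound for the index and show that it grows exponentially. For soluble groups it equals $2^{n-2}$. We also show that the optimal $m$ is $n^{\Theta(n)}$. Both results are obtained from Davenport constants of finite groups.
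\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a group and let $n \ge 2$ be an integer. For $g = (g_1, \ldots, g_n) \in G^n$ and a permutation $\sigma \in \mathfrak S_n$, we write $g_\sigma = g_{\sigma(1)} \cdots g_{\sigma(n)}$. The group $G$ is {\it $n$-rewritable} (has property $Q_n$) if for every $g \in G^n$ there are distinct $\sigma, \tau \in \mathfrak S_n$ with $g_\sigma = g_\tau$. It is {\it $n$-permutational} (has property $P_n$) if one can always take $\tau = \id$. For $n=2$, both properties say that $G$ is abelian.

The permutational property was introduced by Restivo and Reutenauer in their work on the Burnside problem for semigroups \cite{RR84}. It holds whenever a group algebra of $G$ satisfies a polynomial identity. Curzio, Longobardi, Maj, and Robinson \cite{CLMR85} proved that a group is $n$-permutational for some $n$ if and only if it is finite-by-abelian-by-finite, and Blyth \cite{Bl88} proved the same for rewritable groups. Later work deals with solubility \cite{BR90}, with probabilistic aspects \cite{LSW92}, and with the possible numbers of permuted products \cite{DJMM26}. Elashiry and Passman \cite{EP11} made Blyth's theorem uniform, and their work shows that the following two invariants are finite.
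\begin{itemize}
\item $\mathsf i(n)$ is the smallest integer $k$ for which there is a constant $c$ such that every $n$-rewritable group has a subgroup $N$ of index at most $k$ with $|N'| \le c$.
\item $\mathsf m(n)$ is the smallest integer $m \ge 2$ such that every $n$-rewritable group is $m$-permutational.
\end{itemize}

To the best of our knowledge, the order of growth of both invariants has remained unknown. We prove that
\[
\mathsf i(n) = 2^{\Theta(n)} \qquad \text{and} \qquad \mathsf m(n) = n^{\Theta(n)} \,.
\]
In Section \ref{3}, we show that $\mathsf i(n)$ is governed by a combinatorial invariant of finite groups which, for abelian groups, is the Davenport constant. For soluble groups this gives the exact bound $2^{n-2}$ (Theorem \ref{3.4}). We also characterize the quotients of $n$-rewritable groups by their FC-centers (Corollary \ref{3.5}). In Section \ref{4}, we prove that $n! \le \mathsf m(n) \le (n!)^{80}$ (Theorem \ref{4.1}). The main step is to show that a finite group with commuting probability $\varepsilon$ is $m$-permutational for some $m$ that is polynomial in $1/\varepsilon$ (Proposition \ref{4.5}). The general upper bounds depend on the classification of finite simple groups, and we do not determine the best constants in the exponents (Remark \ref{4.7}).

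\section{Preliminaries} \label{2}

We write $\N$ for the set of positive integers, $[a,b]$ for the set of integers $x$ with $a \le x \le b$, and $C_k$ for a cyclic group of order $k$.

\smallskip
\noindent
\textbf{Groups.} Let $G$ be a group. Its commutator subgroup is $G'$, its center is $\mathsf Z(G)$, and its {\it FC-center} $\Delta(G)$ is the subgroup of all elements having finitely many conjugates. If $N$ is a subgroup of finite index and $N'$ is finite, then $N \subseteq \Delta(G)$. The properties $P_n$ and $Q_n$ pass to subgroups and quotients, and $P_n$ implies both $Q_n$ and $P_{n+1}$.

If $G$ is finite, then $\Fit(G)$ is its Fitting subgroup and $\cp(G)$ is the probability that two uniformly chosen elements commute. Thus $\cp(G)$ is the average of $1/|x^G|$ over $x \in G$, where $x^G$ is the conjugacy class of $x$, and $|G| \cp(G)$ is the number of irreducible complex characters of $G$. We use the following known results.
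\begin{enumerate}
\item[(F1)] Every $n$-rewritable group $G$ has a characteristic subgroup $N$ such that $|G : N|$ and $|N'|$ are finite and bounded by functions of $n$ (Elashiry and Passman \cite{EP11}).

\item[(F2)] If a group is the union of $k$ cosets of subgroups, then one of these subgroups has index at most $k$ (B.~H.~Neumann \cite{Ne54}).

\item[(F3)] There is a function $s \colon \N \to \N$ such that $|G : \mathsf Z(G)| \le k$ implies $|G'| \le s(k)$ (Schur; see \cite[Chapter 4]{Pa77}).

\item[(F4)] The function $\cp$ is multiplicative on direct products and does not decrease on passing to a subgroup. We have $\cp(G) \le 5/8$ for every finite non-abelian group $G$, and $|G : \Fit(G)| \le \cp(G)^{-2}$ for every finite group $G$. The last inequality is due to Guralnick and Robinson, and we refer to \cite{GR06} for all these statements.

\item[(F5)] If all conjugacy classes of a finite $p$-group $P$ have at most $p^\beta$ elements, where $\beta \ge 0$ is an integer, then $|P'| \le p^{\beta(\beta+1)/2}$ (Vaughan-Lee \cite{VL74}).

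\item[(F6)] Let $P$ be a finite $p$-group with lower central series $(\gamma_j(P))_{j \ge 1}$. Put $D_i = \prod_{jp^k \ge i} \gamma_j(P)^{p^k}$ and $|D_i : D_{i+1}| = p^{d_i}$. Then the augmentation ideal $I$ of $\mathbb F_p[P]$ satisfies $I^t = 0$ for $t = 1 + (p-1) \sum_{i \ge 1} i d_i$ (Jennings \cite{Je41}; see \cite[Chapters 11 and 12]{DDMS99} for Lazard's description of the $D_i$).
\end{enumerate}

\smallskip
\noindent
\textbf{Sequences and Davenport constants.} Let $F$ be a finite group. A {\it sequence} over $F$ is a finite tuple of elements of $F$. It is {\it product-one free} if no nonempty subsequence has product $1$ in any order. The {\it small Davenport constant} $\mathsf d(F)$ is the maximal length of a product-one free sequence (see \cite{CDG16} for background). If $F$ is abelian, then $\mathsf D(F) = \mathsf d(F)+1$ is the classical Davenport constant. We have $\mathsf d(F) \ge \ord(f)-1$ for all $f \in F$, and linear algebra gives $\mathsf d(C_2^k) = k$.

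The {\it ordered Davenport constant} $\mathsf o(F)$ is the smallest $t \in \N$ such that every sequence of length $t$ has a nonempty subsequence whose product, in the given order, is $1$. Considering partial products shows that $\mathsf o(F) \le |F|$.

The first two statements of the next lemma are standard. We include the proofs.

\begin{lemma} \label{2.1}
Let $F$ be a finite group.
\begin{enumerate}
\item If $K$ is a normal subgroup of $F$, then $\mathsf d(F) \ge \mathsf d(K) + \mathsf d(F/K)$.
\item If $F$ is soluble, then $|F| \le 2^{\mathsf d(F)}$, with equality if and only if $F$ is an elementary abelian $2$-group.
\item There is an absolute constant $C \ge 2$ such that $|F| \le C^{\mathsf d(F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Concatenate a product-one free sequence over $K$ with a lift of a product-one free sequence over $F/K$. Reduction modulo $K$ shows that a subsequence having product $1$ in some order contains no lifted term. Hence it is empty.

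2. By 1., $\mathsf d(F)$ is at least the sum of the numbers $p-1$, taken over the composition factors $C_p$ of $F$. Since $p - 1 \ge \log_2 p$, with equality only for $p=2$, the inequality follows, and equality forces $F$ to be a $2$-group. If a $2$-group $F$ has an element of order $4$, then there is a composition series through the subgroup it generates, and so $\mathsf d(F) \ge 3 + (\log_2 |F| - 2)$. Thus equality holds only for elementary abelian $2$-groups, and for these it does hold.

3. By 1., we may suppose that $F$ is simple, and by 2., that it is non-abelian. Since $\mathsf d(F) \ge 1$, finitely many groups can be ignored. It therefore suffices to find, in all but finitely many non-abelian simple groups $F$, an element of order at least $1 + \log_2 |F|$. We use the classification.

For large $k$, the alternating group $A_k$ contains a product of disjoint cycles of lengths $a-2$, $a$, $a+2$, where $a$ is odd and $a \ge k/3 - 2$. Its order is $(a-2)a(a+2)$, whereas $\log_2 |A_k| \le k^2$.

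Let $F$ be of Lie type, with untwisted rank $\ell$ and field parameter $q$, so that $\log_2 |F| \le 4 \ell^2 \log_2 q$ (see \cite{Ca72} for the facts used here). If $\ell \le 8$, then the corresponding universal group contains a cyclic subgroup of order $q-1$, and its center has order at most $9$. So $F$ has an element of order at least $(q-1)/9$, which suffices for large $q$. If $\ell \ge 9$, then $F$ is classical, and a Levi subgroup has a section $\mathrm{PSL}_k(q)$ with $k = \lceil \ell/2 \rceil \ge 5$. A Singer cycle of this section has order
\[
\frac{q^k-1}{(q-1) \gcd(k, q-1)} \ge \frac{q^{k-1}}{k} \,.
\]
This exceeds $1 + 16 k^2 \log_2 q$ for all but finitely many pairs $(k,q)$.
\end{proof}

The group algebra argument in the following proof goes back to Olson \cite{Ol69}. Dimitrov \cite{Di04} applied it to non-abelian groups.

\begin{lemma} \label{2.2}
\mbox{}
\begin{enumerate}
\item If $F_1$ and $F_2$ are finite groups, then $\mathsf o(F_1 \times F_2) \le \mathsf o(F_1) \mathsf o(F_2)$.
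\item If $P$ is a group of prime power order $p^\lambda > 1$ and exponent $E$, then $\mathsf o(P) \le \lambda^2 E$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Cut a sequence of length $\mathsf o(F_1) \mathsf o(F_2)$ into $\mathsf o(F_2)$ consecutive parts of length $\mathsf o(F_1)$. Each part has a nonempty subsequence whose ordered product lies in $F_2$. Now apply the definition of $\mathsf o(F_2)$ to these products.

2. We use the notation of (F6). If $\gamma_j(P)^{p^k}$ is non-trivial, then $j \le \lambda$ and $p^k \le E/p$. Hence $d_i = 0$ for $i > \lambda E/p$. Since $\sum_i d_i = \lambda$, we get $t \le 1 + (p-1) \lambda^2 E/p \le \lambda^2 E$. For $c_1, \ldots, c_t \in P$ we have $(1-c_1) \cdots (1-c_t) = 0$ in $\mathbb F_p[P]$. The coefficient of $1$ can vanish only if some nonempty subsequence has ordered product $1$.
\end{proof}

\section{Subgroups with finite commutator subgroup} \label{3}

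The goal of this section is Theorem \ref{3.4}. We begin with the combinatorial invariant that occurs in it.

Let $F$ be a finite group and $f = (f_1, \ldots, f_n) \in F^n$. For $\sigma \in \mathfrak S_n$, we define the {\it position map} $\mathsf p_\sigma \colon [1,n] \to F$ of $f$ by
\[
\mathsf p_\sigma \big( \sigma(k) \big) = f_{\sigma(1)} \cdots f_{\sigma(k-1)} \qquad \text{for } k \in [1,n] \,.
\]
Thus $\mathsf p_\sigma(i)$ is the product of the terms that precede $f_i$ in the order $\sigma$. In $\Z[F]$ we have the telescoping sum
\begin{equation} \label{telescope}
\sum_{i=1}^n \big( \mathsf p_\sigma(i) f_i - \mathsf p_\sigma(i) \big) = f_\sigma - 1 \,,
\end{equation}
so $\mathsf p_\sigma = \mathsf p_\tau$ implies $f_\sigma = f_\tau$.

We call $f$ {\it rigid} if its $n!$ position maps are pairwise distinct, and we denote by $\mathsf r(F)$ the maximal length of a rigid sequence over $F$. Subsequences of a rigid sequence are rigid. Indeed, by \eqref{telescope}, two orders with equal position maps keep this property when the same terms are appended to both. Moreover, $\mathsf r(F/K) \le \mathsf r(F)$ for every normal subgroup $K$, because a lift of a rigid sequence is rigid.

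\begin{lemma} \label{3.1}
Let $F$ be a finite group.
\begin{enumerate}
\item $\mathsf d(F) + 1 \le \mathsf r(F) \le 2 \mathsf d(F) + 1$.
\item If $F$ is abelian, then $\mathsf r(F) = \mathsf d(F) + 1 = \mathsf D(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $n = \mathsf d(F)+1$, let $(f_1, \ldots, f_{n-1})$ be product-one free, and put $f_n = 1$. Suppose that $\mathsf p_\sigma = \mathsf p_\tau$ with $\sigma \ne \tau$. Let $k$ be minimal with $\sigma(k) \ne \tau(k)$. Then $\tau(k) = \sigma(l)$ for some $l > k$, and
\[
\mathsf p_\sigma(\sigma(l)) = \mathsf p_\tau(\tau(k)) = \mathsf p_\sigma(\sigma(k)) \,,
\]
whence $f_{\sigma(k)} \cdots f_{\sigma(l-1)} = 1$. By the choice of the $f_i$, only the index $n$ can occur in this product, so $\sigma(k) = n$. Exchanging $\sigma$ and $\tau$ gives $\tau(k) = n$, a contradiction. Thus $f$ is rigid.

A sequence of length $2 \mathsf d(F) + 2$ contains two disjoint nonempty blocks which can be ordered to have product $1$. Place them next to each other. Exchanging them does not alter the position map, so the sequence is not rigid.

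2. Let $f$ have length $n = \mathsf d(F) +2$. Choose a minimal nonempty set $X \subseteq [1,n]$ with $\prod_{i \in X} f_i = 1$. After deleting one index of $X$, we find a second minimal set $Y$ of this kind. Neither of the sets $X$ and $Y$ contains the other. Let $U$, $V$, $W$, and $R$ be lists of the indices in $X \setminus Y$, $X \cap Y$, $Y \setminus X$, and $[1,n] \setminus (X \cup Y)$. The products over $U$ and over $W$ equal the same element $u$, and the product over $V$ is $u^{-1}$.

Consider the two distinct orders $UVWR$ and $WVUR$. In both of them the blocks $U$ and $W$ start at position $1$, and the blocks $V$ and $R$ start at position $u$. Hence $f$ is not rigid.
\end{proof}

Let $G$ be a group, let $N$ be a normal subgroup of finite index, and let $F = G/N$. We write $A = N/N'$ additively and regard it as a left $\Z[F]$-module by conjugation. Let $t = (t_1, \ldots, t_n) \in G^n$ be a lift of $f \in F^n$, and let $g_i = a_i t_i$, where $a_i \in N$ has image $\overline{a}_i \in A$. Moving all the $a_i$ to the left, we find that
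\begin{equation} \label{collect}
g_\sigma t_\sigma^{-1} \in N \quad \text{has image} \quad \sum_{i=1}^n \mathsf p_\sigma(i) \, \overline{a}_i \quad \text{in } A \,.
\end{equation}
For $B \in \N$, we say that $N$ is {\it $B$-saturated} if $|(h-1)A| > B$ for every $h \in F \setminus \{1\}$. Infinite cardinalities are allowed here.

\begin{proposition} \label{3.2}
Let $n \ge 2$ and $B = \binom{n!}{2}$. Let $N$ be a $B$-saturated normal subgroup of finite index in a group $G$, and let $F = G/N$. Then every $f \in F^n$ has a lift $g \in G^n$ such that $g_\sigma \ne g_\tau$ whenever $\mathsf p_\sigma \ne \mathsf p_\tau$. In particular, if $G$ is $n$-rewritable, then $\mathsf r(F) < n$.
\end{proposition}

\begin{proof}
Fix a lift $t$ of $f$ and a pair $\sigma, \tau$ with $\mathsf p_\sigma \ne \mathsf p_\tau$. Consider the homomorphism
\[
\varphi \colon N^n \to A \,, \qquad (a_1, \ldots, a_n) \mapsto \sum_{i=1}^n \big( \mathsf p_\sigma(i) - \mathsf p_\tau(i) \big) \overline{a}_i \,.
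\]
For some $i$, the element $h = \mathsf p_\tau(i)^{-1} \mathsf p_\sigma(i)$ is non-trivial. The image of $\varphi$ contains $\mathsf p_\tau(i)(h-1)A$, so $\ker \varphi$ has index greater than $B$. By \eqref{collect}, the set of all $(a_1, \ldots, a_n) \in N^n$ for which $g = (a_1t_1, \ldots, a_nt_n)$ satisfies $g_\sigma = g_\tau$ is contained in one coset of $\ker \varphi$.

There are at most $B$ unordered pairs $\{\sigma, \tau\}$. By (F2), the corresponding cosets do not cover $N^n$, and any point outside their union gives the required lift. If $f$ is rigid, then the $n!$ products of this lift are pairwise distinct.
\end{proof}

Next we show that saturation can be reached while the commutator subgroup stays bounded.

\begin{proposition} \label{3.3}
For all $k, b, B \in \N$ there is $c \in \N$ with the following property. If a group $G$ has a characteristic subgroup $N_0$ with $|G : N_0| \le k$ and $|N_0'| \le b$, then $G$ has a $B$-saturated characteristic subgroup $N \supseteq N_0$ with $|N'| \le c$.
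\end{proposition}

\begin{proof}
We use induction on $k$. Let $F = G/N_0$, $A = N_0/N_0'$, and
\[
X = \{ h \in F \colon |(h-1)A| \le B \} \,.
\]
If $X = \{1\}$, which is the case for $k=1$, then we take $N = N_0$. Otherwise, let $N_1$ be the preimage of $\langle X \rangle$ in $G$. The set $X$ is invariant under all automorphisms of $G$. Hence $N_1$ is characteristic, and its index is at most $k/2$.

Since $X$ is closed under conjugation, $A_0 = \sum_{h \in X} (h-1)A$ is a submodule of $A$, and $|A_0| \le B^k$. Its preimage $K$ in $N_0$ is a normal subgroup of $G$ of order at most $bB^k$. Every element of $X$ acts trivially on $A/A_0$, so $N_0/K$ is a central subgroup of index at most $k$ in $N_1/K$. By (F3), we obtain $|N_1'| \le b B^k s(k)$. Now apply the induction hypothesis to $N_1$.
\end{proof}

For a finite group $F$, let $\Z \wr F = \Z[F] \rtimes F$ be the regular wreath product. As before, $C$ is the constant from Lemma \ref{2.1}.3.

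\begin{theorem} \label{3.4}
Let $n \ge 2$.
\begin{enumerate}
\item There is $c(n) \in \N$ such that every $n$-rewritable group $G$ has a characteristic subgroup $N$ of finite index with
\[
|N'| \le c(n) \,, \qquad \mathsf r(G/N) < n \,, \qquad \text{and} \qquad \mathsf d(G/N) \le n-2 \,.
\]

\item If $F$ is a finite group with $\mathsf r(F) < n$, then $\Z \wr F$ is $n$-rewritable, and its FC-center is $\Z[F]$. In particular, every subgroup of $\Z \wr F$ with finite commutator subgroup has index at least $|F|$.

\item We have
\[
\mathsf i(n) = \max \{ |F| \colon F \text{ is a finite group with } \mathsf r(F) < n \} \,,
\]
and $2^{n-2} \le \mathsf i(n) \le C^{n-2}$.

\item If $G$ is soluble, then the subgroup $N$ in 1. satisfies $|G : N| \le 2^{n-2}$, with equality only if $G/N \cong C_2^{n-2}$. This bound is best possible for every $n$, even for metabelian groups.
\end{enumerate}
\end{theorem}

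\begin{proof}
1. Apply Proposition \ref{3.3}, with $B = \binom{n!}{2}$, to the subgroup provided by (F1). The resulting subgroup $N$ satisfies $\mathsf r(G/N) < n$ by Proposition \ref{3.2}, and hence $\mathsf d(G/N) \le n-2$ by Lemma \ref{3.1}.1.

2. Let $g_i = a_if_i$ with $a_i \in \Z[F]$ and $f_i \in F$ for $i \in [1,n]$. Since $f = (f_1, \ldots, f_n)$ is not rigid, there are distinct $\sigma, \tau$ with $\mathsf p_\sigma = \mathsf p_\tau$. Then $f_\sigma = f_\tau$ by \eqref{telescope}, and $g_\sigma = g_\tau$ by \eqref{collect}. Thus $\Z \wr F$ is $n$-rewritable.

The abelian subgroup $\Z[F]$ has finite index, so it lies in the FC-center. If $h \in F \setminus \{1\}$, then $(h-1)\Z[F]$ is infinite, so every element with image $h$ has infinitely many conjugates under $\Z[F]$. Therefore $\Delta(\Z \wr F) = \Z[F]$. This subgroup contains every subgroup that has finite index and finite commutator subgroup.

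3. If $\mathsf r(F) < n$, then $|F| \le C^{n-2}$ by Lemmas \ref{3.1}.1 and \ref{2.1}.3. Hence the maximum exists, and it equals $\mathsf i(n)$ by 1. and 2. The lower bound follows from $\mathsf r(C_2^{n-2}) = n-1$, which holds by Lemma \ref{3.1}.2.

4. The first assertion follows from 1. and Lemma \ref{2.1}.2. For the second one, apply 2. to $F = C_2^{n-2}$.
\end{proof}

\begin{corollary} \label{3.5}
Let $n \ge 2$ and let $F$ be a finite group. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is an $n$-rewritable group $G$ with $G/\Delta(G) \cong F$.
\item[(b)] $\mathsf r(F) < n$.
\item[(c)] $\Z \wr F$ is $n$-rewritable.
\end{enumerate}
If $F$ is abelian, then they are also equivalent to $\mathsf D(F) < n$.
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b) The subgroup $N$ of Theorem \ref{3.4}.1 lies in $\Delta(G)$. Hence $F$ is a quotient of $G/N$, and $\mathsf r(F) \le \mathsf r(G/N) < n$.

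(b) $\Rightarrow$ (c) $\Rightarrow$ (a) See the proof of Theorem \ref{3.4}.2, where the computation of the FC-center used no assumption on $F$.

The last statement is Lemma \ref{3.1}.2.
\end{proof}

For comparison, we record that the corresponding bound for permutational groups is linear. It agrees with Passman's bound $|G : \Delta(G)| \le n/2$ for group algebras satisfying a polynomial identity of degree $n$ \cite[Chapter 5]{Pa77}. The proof uses the staircase argument familiar from matrix algebras.

\begin{proposition} \label{3.6}
Let $n \ge 2$. Every $n$-permutational group $G$ has a characteristic subgroup $N$ with $|N'| \le c(n)$ and $|G : N| \le n/2$. Conversely, $\Z \wr F$ is $n$-permutational whenever $|F| \le n/2$.
\end{proposition}

\begin{proof}
Choose $N$ as in the proof of Theorem \ref{3.4}.1, and list the elements of $G/N$ as $h_1 = 1, h_2, \ldots, h_k$. Suppose that $n \le 2k-1$. Put $v_{2j-2} = v_{2j-1} = h_j$ for $j \in [1,k]$, and $f_i = v_{i-1}^{-1}v_i$ for $i \in [1,n]$.

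An order $\tau$ with $\mathsf p_\tau = \mathsf p_{\id}$ describes a walk which starts at $h_1$ and uses each of the $n$ steps $v_{i-1} \to v_i$ once. Every step is a loop or leads from some $h_j$ to $h_{j+1}$. The walk cannot return to a vertex that it has left, so $\tau = \id$. By Proposition \ref{3.2}, there is $g \in G^n$ with $g_\tau \ne g_{\id}$ for all $\tau \ne \id$, a contradiction.

If $|F| \le n/2$, then three of the $n+1$ partial products of any $n$ elements of $\Z \wr F$ have the same image in $F$. They delimit two adjacent blocks whose products lie in $\Z[F]$, and these blocks can be exchanged.
\end{proof}

\section{From rewritable to permutational groups} \label{4}

We start by formulating the main result of this section.

\begin{theorem} \label{4.1}
For every $n \ge 2$, we have $n! \le \mathsf m(n) \le (n!)^{80}$.
\end{theorem}

The upper bound is first proved for finite groups, by way of the commuting probability (this probability is related to rewriting in \cite{LSW92}). The lower bound comes from Example \ref{4.6}. The proof of the theorem is completed after that example.

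\begin{lemma} \label{4.2}
If $G$ is a finite $n$-rewritable group, then $\cp(G) \ge \binom{n!}{2}^{-1}$.
\end{lemma}

\begin{proof}
Choose $g \in G^n$ uniformly at random. It suffices to show that $g_\sigma = g_\tau$ has probability at most $\cp(G)$ whenever $\sigma \ne \tau$. Let $k$ be minimal with $\sigma(k) \ne \tau(k)$, and let $i = \sigma(k)$. After cancelling the first $k-1$ factors, the equation reads $g_iu = vg_iw$. Here $u$, $v$, $w$ do not involve $g_i$, and $v$ is a nonempty product of distinct coordinates of $g$, so $v$ is uniformly distributed.

When the coordinates other than $g_i$ are fixed, the equation $g_i^{-1}vg_i = uw^{-1}$ holds with probability at most $1/|v^G|$. The expected value of this bound is $\cp(G)$.
\end{proof}

The next lemma reduces the permutational property to a product-one problem in a commutator subgroup.

\begin{lemma} \label{4.3}
Let $G$ be a group and let $H$ be a subgroup of finite index such that $H'$ is finite. Then $G$ is $m$-permutational for $m = 2 \, |G : H| \, \mathsf o(H')$.
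\end{lemma}

\begin{proof}
Let $t = \mathsf o(H')$ and $g \in G^m$. Among the $m+1$ partial products of $g$, at least $2t+1$ lie in one left coset of $H$. They delimit $2t$ consecutive nonempty blocks, with products $h_1, \ldots, h_{2t} \in H$. For $i \in [1,t]$, put $b_i = h_{2i-1}h_{2i}$, write $h_{2i}h_{2i-1} = c_ib_i$ with $c_i \in H'$, and set
\[
e_i = (b_1 \cdots b_{i-1}) \, c_i \, (b_1 \cdots b_{i-1})^{-1} \in H' \,.
\]
Exchanging the blocks $2i-1$ and $2i$ for all $i$ in a set $\{i_1 < \cdots < i_l\}$ turns the product $b_1 \cdots b_t$ into $e_{i_1} \cdots e_{i_l} \, b_1 \cdots b_t$. By the choice of $t$, there is a nonempty set of indices with $e_{i_1} \cdots e_{i_l} = 1$. This gives a non-trivial permutation which preserves the product of $g$.
\end{proof}

In the following proof, the subgroup $N$ and the bound on its class sizes are those of P.~M.~Neumann \cite{Ne89} (see also Eberhard \cite{Eb15}). The resulting bound on $|N'|$ is exponential in a power of $1/\cp(P)$, which is too large for our purpose. We show that the exponent of $N'$ is nevertheless polynomially bounded, and by Lemma \ref{2.2} this is enough.

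\begin{proposition} \label{4.4}
Every finite $p$-group $P$ has a subgroup $N$ with
\[
|P : N| \, \mathsf o(N') \le \cp(P)^{-38} \,.
\]
\end{proposition}

\begin{proof}
If $P$ is abelian, take $N=P$. Otherwise $\eta = \cp(P) \le 5/8$. We set
\[
u = 2/\eta \,, \qquad X = \{ x \in P \colon |x^P| \le u \} \,, \qquad \text{and} \qquad N = \langle X \rangle \,.
\]
Since $\eta$ is the average of $1/|x^P|$, we have $\eta \le |X|/|P| + \eta/2$. Therefore $|X| \ge |P|/u$ and $|P : N| \le u$.

\medskip
\noindent{\bf Claim A.} {\it We have $\log_p |N'| \le 9u^4$.}

\begin{proof}[Proof of Claim A]
The set $X$ contains $1$ and is closed under inversion. Let $r = \lfloor u \rfloor$, and suppose that some element of $N$ has word length at least $3r$ with respect to $X$. Then there are elements $y_0, \ldots, y_r$ of lengths $0, 3, \ldots, 3r$. The sets $y_jX$ are pairwise disjoint, which is impossible because $(r+1)|X| > |P|$.

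So every element of $N$ is a product of at most $3u$ elements of $X$, and it has at most $u^{3u}$ conjugates. If $p^\beta$ is the largest class size in $N$, then $\beta \le 3u \log_2 u \le 3u^2$. By (F5), we get $\log_p |N'| \le \beta(\beta+1)/2 \le \beta^2 \le 9u^4$.
\end{proof}

\noindent{\bf Claim B.} {\it The exponent of $N'$ is at most $u^2$.}

\begin{proof}[Proof of Claim B]
Let $y \in N'$, and let $e$ be the largest power of $p$ not exceeding $u$. For $x \in X$, the orbit of $x$ under conjugation by $\langle y \rangle$ has size dividing $e$. Hence $z = y^e$ commutes with $X$, and so $z \in \mathsf Z(N) \cap N'$. It remains to show that $M = \ord(z)$ is at most $u$.

Every irreducible character $\chi$ of $N$ restricts to $\langle z \rangle$ as $\chi(1) \psi$, for a unique linear character $\psi$. Since $z \in N'$, it acts with determinant $1$, that is, $\psi(z)^{\chi(1)} = 1$. Thus $\chi(1) \ge \ord(\psi)$. By Frobenius reciprocity, the squares of the degrees of the characters lying over a given $\psi$ add up to $|N|/M$. So there are at most $|N|/(M \ord(\psi)^2)$ such characters. As $\langle z \rangle$ has at most $p^j$ linear characters of order $p^j$, we obtain
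\[
\eta \le \cp(N) \le \frac{1}{M} \sum_{\psi} \frac{1}{\ord(\psi)^{2}} \le \frac{1}{M} \sum_{j \ge 0} p^{-j} \le \frac{2}{M} \,.
\]
Hence $M \le u$ and $\ord(y) \le eM \le u^2$. In a $p$-group the exponent is the largest element order, so the claim follows.
\end{proof}

By Lemma \ref{2.2}.2 and the two claims, $\mathsf o(N') \le 81u^{10}$, and this also holds if $N'$ is trivial. From $\eta^{-1} \ge 8/5$ we get $81 \le \eta^{-10}$ and $u \le \eta^{-5/2}$. Therefore
\[
|P : N| \, \mathsf o(N') \le 81u^{11} \le \eta^{-38} \,. \qedhere
\]
\end{proof}

\begin{proposition} \label{4.5}
A finite group $G$ is $m$-permutational for every integer $m \ge 2 \cp(G)^{-40}$.
\end{proposition}

\begin{proof}
Write $\Fit(G) = P_1 \times \cdots \times P_k$ as the product of its Sylow subgroups. Choose $N_j \subseteq P_j$ according to Proposition \ref{4.4}, and put $H = N_1 \times \cdots \times N_k$. By Lemma \ref{2.2}.1 and (F4),
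\begin{align*}
|G : H| \, \mathsf o(H') &\le |G : \Fit(G)| \prod_{j=1}^k |P_j : N_j| \, \mathsf o(N_j') \\
&\le \cp(G)^{-2} \cp(\Fit(G))^{-38} \le \cp(G)^{-40} \,.
\end{align*}
Now apply Lemma \ref{4.3}.
\end{proof}

In the next example, a central coordinate records the inversions of a permutation. The same device, with different weights, is used in \cite[Section 3]{DJMM26} to prescribe the number of permuted products.

\begin{example} \label{4.6}
Let $n \ge 3$, $M = n!-1$, and $R = \Z/M\Z$. Let $G$ be the set $R^M \times R$ with the multiplication
\[
(a,x)(b,y) = \Big( a+b, \ x+y+\sum_{i=1}^{M-1} a_{i+1}b_i \Big) \,.
\]
Then $G$ is a group which is $n$-rewritable but not $M$-permutational.
\end{example}

\begin{proof}
The sum is bilinear in $a$ and $b$, so $G$ is a group, and $G' \subseteq \{0\} \times R$. The $n!$ products of any $n$ elements lie in one coset of $G'$. Since $|G'| \le M < n!$, two of them coincide.

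Let $e_1, \ldots, e_M$ be the standard basis of $R^M$, and let $g_i = (e_i,0)$. For $\sigma \in \mathfrak S_M$, the last coordinate of $g_\sigma$ is the residue of the number of $i \in [1,M-1]$ for which $i+1$ precedes $i$ in the order $\sigma$. This number is $0$ for $\sigma = \id$, and it lies in $[1,M-1]$ otherwise. Hence $g_\sigma \ne g_{\id}$ for all $\sigma \ne \id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
The lower bound is trivial for $n=2$, and it follows from Example \ref{4.6} for $n \ge 3$.

Let $G$ be an $n$-rewritable group and let $m = (n!)^{80}$. Suppose that there is $g \in G^m$ with $g_\sigma \ne g_{\id}$ for all $\sigma \ne \id$. We may replace $G$ by $\langle g_1, \ldots, g_m \rangle$. By (F1), $G$ has a subgroup $N$ of finite index such that $N'$ is finite. The group $N$ is finitely generated, and each generator has finitely many conjugates, so $\mathsf Z(N)$ has finite index. Thus $G$ is finitely generated and abelian-by-finite, and in particular it is residually finite.

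Choose a finite quotient $\overline G$ in which the finitely many elements $g_\sigma g_{\id}^{-1}$, for $\sigma \ne \id$, remain non-trivial. Then $\overline G$ is $n$-rewritable and not $m$-permutational. On the other hand, Lemma \ref{4.2} gives
\[
2 \cp(\overline G)^{-40} \le 2 \Big( \frac{(n!)^2}{2} \Big)^{40} \le m \,,
\]
which contradicts Proposition \ref{4.5}.
\end{proof}

\begin{remark} \label{4.7}
Two quantitative questions remain open. We do not know whether $\mathsf i(n) = 2^{n-2}$ for all $n$. By Theorem \ref{3.4}.3, this holds if and only if $|F| \le 2^{\mathsf r(F)-1}$ for every finite group $F$, which we have proved only for soluble groups. We also do not know the best exponent in Theorem \ref{4.1}, and we made no attempt to optimize the value $80$. The classification of finite simple groups enters only through Lemma \ref{2.1}.3 and through the inequality of Guralnick and Robinson in (F4).
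\end{remark}

\end{document}
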